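\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Tensor products and weakly compactly generated spaces]{Projective tensor products and subspaces of weakly compactly generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two Banach spaces with the Dunford--Pettis property, one Hilbert generated and the other a subspace of a Hilbert generated space, whose projective tensor product embeds into no weakly compactly generated space. The least density character of such a product is $\mathfrak{b}$. We also prove that the usual classes of spaces related to weak compactness remain distinct among projective tensor squares of superreflexive spaces.
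\end{abstract}

\maketitle

A Banach space is \emph{weakly compactly generated} (WCG) if some weakly compact set is linearly dense in it. This property is preserved by injective tensor products but not by projective ones, since $\ell_2(\Gamma)\pten\ell_2(\Gamma)$ contains $\ell_1(\Gamma)$. The classical positive result involves the \emph{Dunford--Pettis property}, which asks that $x_n^\ast(x_n)\to 0$ for all weakly null sequences $(x_n)$ in the space and $(x_n^\ast)$ in its dual. The first case below is in Diestel's survey~\cite[Theorem 16]{Diestel}, and the other two are due to Talagrand~\cite[Th\'eor\`eme 5.1]{WKA}:

\begin{thm}\label{classical}
Let $X$ and $Y$ be Banach spaces, one of which has the Dunford--Pettis property. If both are WCG, both are weakly $\mathcal{K}$-analytic, or both are weakly countably determined, then the same is true of $X\pten Y$.
\end{thm}

Recall that a completely regular space is \emph{countably determined} if it is the image of a set $\Sigma\subset\N^\N$ under an upper semicontinuous compact valued map, and \emph{$\mathcal{K}$-analytic} if one can take $\Sigma=\N^\N$. A Banach space is \emph{weakly Lindel\"of determined} (WLD) if it has a linearly dense subset on which every functional has countable support. It is \emph{Hilbert generated} if some operator from a Hilbert space into it has dense range. We shall deal with six classes:
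\begin{itemize}
\item[(a)] subspaces of Hilbert generated spaces,
\item[(b)] WCG spaces,
\item[(c)] subspaces of WCG spaces,
\item[(d)] weakly $\mathcal{K}$-analytic spaces,
\item[(e)] weakly countably determined spaces,
\item[(f)] WLD spaces.
\end{itemize}
Both (a) and (b) are contained in (c), and (c)\,$\subset$\,(d)\,$\subset$\,(e)\,$\subset$\,(f).

Theorem~\ref{classical} covers (b), (d) and (e), and leaves open the problem for the intermediate class (c). The best results that we know of are those of Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca~\cite{AMRR}. The first of them uses two strengthenings of the Dunford--Pettis property introduced in~\cite{KKS}, whose definitions will not be needed here.

\begin{thm}\label{known}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item Suppose that $X$ is a subspace of a WCG space and $Y$ is WCG. If $X$ has the dual quantitative Dunford--Pettis property, or $Y$ has the direct one, then $X\pten Y$ is a subspace of a WCG space.
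\item If $X$ and $Y$ are subspaces of WCG spaces and every operator $X\To Y^\ast$ is compact, then $X\pten Y$ is a subspace of a WCG space.
\item $X\pten Y$ is WLD if and only if $X$ and $Y$ are WLD and all operators $X\To Y^\ast$ and $Y\To X^\ast$ have separable range.
\item If $1<p,q<\infty$ and $\frac1p+\frac1q<1$, then $\ell_p(\Gamma)\pten\ell_q(\Gamma)$ is a subspace of a Hilbert generated space.
\end{enumerate}
\end{thm}

In section~\ref{DP} we solve the problem in the negative. The same example shows that the word ``quantitative'' cannot be removed from either alternative in Theorem~\ref{known}(1). As usual, $\mathfrak{b}$ denotes the least size of a subset of $\N^\N$ that cannot be covered by countably many pointwise bounded sets.

\begin{thm}\label{main}
There are Banach spaces $U$ and $V$ of density character $\mathfrak{b}$, with unconditional bases, such that:
\begin{enumerate}
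\item both $U$ and $V$ have the Dunford--Pettis property;
\item $U$ is a subspace of a Hilbert generated space and $V$ is Hilbert generated;
\item none of the spaces $U\pten V$, $U\pten U$ and $U\pten H$, with $H$ a nonseparable Hilbert space, is a subspace of a WCG space.
\end{enumerate}
\end{thm}

Every weakly $\mathcal{K}$-analytic space of density character below $\mathfrak{b}$ is WCG. This is proved by Avil\'es in~\cite{Aviles}, where it is attributed in essence to Mercourakis. Together with Theorems~\ref{classical} and~\ref{main}, it determines the exact size at which the problem changes its answer:

\begin{cor}\label{threshold}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\kappa<\mathfrak{b}$.
\item $X\pten Y$ is a subspace of a WCG space whenever $X$ and $Y$ are subspaces of WCG spaces, both have density character at most $\kappa$, and one of them has the Dunford--Pettis property.
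\end{enumerate}
\end{cor}

Section~\ref{squares} is concerned with reflexive factors. Theorem~\ref{known} raises two further questions: whether separable range may replace compactness in (2), and whether (2) holds for class (a), as (4) suggests. Both answers are negative, for the following general reason.

\begin{thm}\label{realization}
Let $E$ be a Banach space with an unconditional basis indexed by a set $\Gamma$. There is a superreflexive Hilbert generated space $X$, with an unconditional basis indexed by $\Gamma$, such that $X\pten X$ belongs to exactly the same classes \textup{(a)--(f)} as $E$. If $E$ does not contain $\ell_1$, then moreover every operator $X\To X^\ast$ is compact and $X\pten X$ is reflexive.
\end{thm}

In section~\ref{examples} we choose $E$ suitably and obtain:

\begin{cor}\label{separation}
Each of the following occurs for some superreflexive Hilbert generated space $X$:
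\begin{enumerate}
\item every operator $X\To X^\ast$ is compact, but $X\pten X$ is not a subspace of a Hilbert generated space;
\item $X\pten X$ is a subspace of a WCG space, but it is not WCG;
\item $X\pten X$ is weakly $\mathcal{K}$-analytic, but not a subspace of a WCG space;
\item $X\pten X$ is weakly countably determined, but not weakly $\mathcal{K}$-analytic;
\item $X\pten X$ is WLD, but not weakly countably determined.
\end{enumerate}
The least possible density character of $X$ is $\mathfrak{b}$ in cases \textup{(2)} and \textup{(3)}, and $\omega_1$ in case \textup{(5)}.
\end{cor}

The family of sets behind Theorem~\ref{main} is the one of Talagrand's compact space~\cite{WKA}. Giving it the weights $\frac1m$ is an idea of Argyros~\cite[section 1.6]{Fabian}, and restricting it to an index set of size $\mathfrak{b}$ is done in~\cite{Aviles}. Sequences of renormings of $\ell_1$ and $c_0$ serve in~\cite{KKS} to separate the Dunford--Pettis property from its quantitative forms. The space in Theorem~\ref{realization} is the $2$-convexification of a space of Baernstein's type~\cite{Baernstein}, whose nonseparable versions go back to Kutzarova and Troyanski~\cite{KT}. The main new steps are Lemmas~\ref{DPlemma} and~\ref{rows}.

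All Banach spaces are real, subspaces are closed, and all results are theorems of ZFC. We refer to~\cite{Fabian,HMVZ} for the classes above and to~\cite{Ryan} for tensor products.

\section{Factors with the Dunford--Pettis property}\label{DP}

In this section we define a family of spaces built on a tree, we give a condition for them to have the Dunford--Pettis property, and we deduce Theorem~\ref{main}.

A Banach space belongs to class (a), (c), (d), (e) or (f) if and only if its dual unit ball, in the weak$^\ast$ topology, is respectively a uniform Eberlein, Eberlein, Talagrand, Gul'ko or Corson compact. These properties pass to closed subsets. By taking adjoints, we see that if $T:Z\To Z'$ has dense range and $Z$ is in one of these classes, then so is $Z'$. The same is obvious for (b). We shall also use the following criterion of Farmaki~\cite{Farmaki}, see also~\cite{WKA,AF}:

\begin{thm}\label{Farmaki}
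Let $K\subset[-1,1]^I$ be a compact set whose elements have countable support. Then $K$ is Eberlein compact if and only if for every $\varepsilon>0$ one can write $I=\bigcup_{n\in\N}I_n$ in such a way that the sets
$$\{i\in I_n : |z_i|>\varepsilon\},\qquad z\in K,\ n\in\N,$$
are finite. It is uniform Eberlein compact if and only if this can be done with a finite bound on their cardinalities which depends only on $\varepsilon$ and $n$.
\end{thm}

We fix a set $\Gamma\subset\N^\N$ of cardinality $\mathfrak{b}$ which is not a countable union of pointwise bounded sets, where $\N=\{1,2,\ldots\}$. The letters $s,t$ denote finite, possibly empty, sequences in $\N$. We write $|t|$ for the length of $t$, $tk$ for $t$ followed by the integer $k$, and $[t]$ for the set of elements of $\Gamma$ which extend $t$.

A \emph{fan at $t$} is a subset of $[t]$ which meets each $[tk]$ in at most one point. Fans are countable, and a set is a fan as soon as all its subsets with at most three points are fans. Hence the family $\mathcal{A}$ of all fans is a compact subset of $\{0,1\}^\Gamma$. The next lemma is taken from~\cite[section 2]{Aviles}.

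\begin{lem}\label{fans}
If $\Gamma=\bigcup_{n\in\N}\Gamma_n$, then some $\Gamma_n$ contains an infinite fan.
\end{lem}

PROOF: Suppose that $\Gamma_n$ contains no infinite fan. Then, for each $t$, it meets only finitely many of the sets $[tk]$. By induction, its elements have only finitely many initial segments of each length, so $\Gamma_n$ is pointwise bounded. This cannot happen for all $n$.\qed\\

Let $c_{00}(\Gamma)$ be the space of finitely supported real functions on $\Gamma$, with unit vectors $e_\gamma$. To each $x\in c_{00}(\Gamma)$ and each $t$ we associate the sequence $x^t\in c_{00}(\N)$ given by
$$x^t(k)=\max\{|x(\gamma)| : \gamma\in[tk]\},$$
with $\max\emptyset=0$. Note that $(x+y)^t\leq x^t+y^t$, and that $(x+y)^t=\max(x^t,y^t)$ when $x$ and $y$ have disjoint supports.

\begin{defn}
Let $(N_m)_{m\in\N}$ be lattice norms on $c_{00}(\N)$ with $\|\cdot\|_\infty\leq N_m\leq\|\cdot\|_1$, and put $N_t=N_{|t|+1}$. The \emph{tree space} of $(N_m)$ is the completion of $c_{00}(\Gamma)$ under the norm
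$$\|x\|=\sup_t N_t(x^t).$$
\end{defn}

The vectors $e_\gamma$ form a normalized $1$-unconditional basis of any tree space, whose density character is therefore $\mathfrak{b}$. We say that $t$ \emph{splits} a vector $x\in c_{00}(\Gamma)$ if $x^t$ has at least two nonzero terms. Only finitely many $t$ split a given $x$, and for all other $t$ we have $N_t(x^t)\leq\|x\|_\infty$.

\begin{lem}\label{DPlemma}
Suppose that each $N_m$ is equivalent either to $\|\cdot\|_1$ or to $\|\cdot\|_\infty$, with constants that may depend on $m$. Then the tree space $Z$ of $(N_m)$ has the Dunford--Pettis property.
\end{lem}

PROOF: Otherwise there are $\delta>0$ and weakly null sequences $(u_n)$ in $B_Z$ and $(u_n^\ast)$ in $B_{Z^\ast}$ with $u_n^\ast(u_n)>\delta$. After passing to a subsequence and making a small perturbation, we may assume that the $u_n$ have finite and pairwise disjoint supports. Let $w_n$ be obtained from $u_n$ by changing signs so that $w_n(\gamma)u_n^\ast(e_\gamma)\geq0$ for all $\gamma$. Then
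$$\nu_n(S)=u_n^\ast(w_n\ind_S),\qquad S\subset\Gamma,$$
is a finitely supported positive measure, and $\nu_n(\Gamma)>\delta$.

We shall find, along a subsequence, a number $\eta>0$ and sets $S_n$ with $\nu_n(S_n)\geq\eta$ such that the vectors $v_n=w_n\ind_{S_n}$ satisfy
\begin{equation}\label{czero}
\sup_r\|v_1+\cdots+v_r\|<\infty.
\end{equation}
This gives a contradiction. Indeed, by unconditionality there is then an operator $R:c_0\To Z$ taking the $n$-th unit vector to $v_n$. The sequence $(R^\ast u_n^\ast)$ is weakly null in $\ell_1$, hence norm null, while $\|R^\ast u_n^\ast\|\geq u_n^\ast(v_n)\geq\eta$.

Put $D(t,j)=\bigcup_{k>j}[tk]$. We distinguish two cases.\\

\emph{Case 1: there are $t$ and $\eta>0$ such that $\sup_n\nu_n(D(t,j))>\eta$ for every $j$.} Since each $\nu_n$ has finite support, we can pass to a subsequence and find $j_0<j_1<\cdots$ such that the sets
$$S_n=D(t,j_{n-1})\setminus D(t,j_n)$$
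satisfy $\nu_n(S_n)>\eta$. Let $v=v_1+\cdots+v_r$, so that $\|v\|_\infty\leq1$. If $s\neq t$ splits $v$, then $s$ extends some $tk$, and so $[s]$ meets at most one of the sets $S_n$. It follows that $N_s(v^s)\leq1$ for every $s\neq t$, and it remains to bound $N_t(v^t)$ independently of $r$.

If $N_t$ is equivalent to $\|\cdot\|_\infty$, this is immediate. Suppose that it is equivalent to $\|\cdot\|_1$. Whenever $v_n^t(k)\neq0$, choose $\gamma_k\in[tk]$ with $|u_n(\gamma_k)|=v_n^t(k)$ and let $\theta_k$ be the sign of $u_n(\gamma_k)$. Each $k$ arises from at most one $n$. The formula $\varphi(x)=\sum_k\theta_kx(\gamma_k)$ defines an element of $Z^\ast$, because $|\varphi(x)|\leq\|x^t\|_1$. The $u_n$ are disjointly supported and weakly null, so
$$\|v_n^t\|_1=\varphi(u_n)\To0.$$
Along a further subsequence we have $\sum_n\|v_n^t\|_1\leq1$, and then $N_t(v^t)\leq1$.\\

\emph{Case 2: $\lim_j\sup_n\nu_n(D(t,j))=0$ for every $t$.} Choose integers $j_t$ with $\sum_t\sup_n\nu_n(D(t,j_t))\leq\delta/2$, and take all the sets $S_n$ equal to
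$$S=\Gamma\setminus\bigcup_tD(t,j_t).$$
Then $\nu_n(S)\geq\delta/2$. For each $t$, the sequences $v_n^t$ are supported in $\{1,\ldots,j_t\}$ and satisfy $N_t(v_n^t)\leq1$. By a diagonal argument we may assume that for every $t$ they converge to some $b_t$, supported in the same finite set, with $N_t(b_t)\leq1$. Choosing a further subsequence recursively, we may also assume that
$$\|v_n^t-b_t\|_1\leq2^{-n}\quad\text{whenever $t$ splits }v_1+\cdots+v_{n-1}.$$

Let $v=v_1+\cdots+v_r$. If $t$ does not split $v$, then $N_t(v^t)\leq1$. If it does, let $i$ be the first index such that $t$ splits $v_1+\cdots+v_i$. Then
$$v^t=\max_{n\leq r}v_n^t\leq(v_1+\cdots+v_{i-1})^t+v_i^t+b_t+\sum_{i<n\leq r}|v_n^t-b_t|.$$
Each of the four terms on the right has $N_t$-norm at most $1$. Thus $\|v\|\leq4$, and \eqref{czero} holds.\qed\\

PROOF OF THEOREM~\ref{main}: Let $U$, $V$ and $W$ be the tree spaces of the norms
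$$N^U_m(a)=\max\Big\{\|a\|_2,\frac1m\|a\|_1\Big\},\qquad
N^V_m(a)=\max_{|F|\leq m^2}\|a\ind_F\|_2,\qquad
N^W_m(a)=\|a\|_1.$$
Each $N^U_m$ is equivalent to $\|\cdot\|_1$ and each $N^V_m$ to $\|\cdot\|_\infty$, so (1) follows from Lemma~\ref{DPlemma}.

We prove (2). Since $\|x^t\|_2\leq\|x\|_2$, the formal identity $\ell_2(\Gamma)\To V$ is bounded, and $V$ is Hilbert generated. For $m\geq0$, let $U_m$ be the completion of $c_{00}(\Gamma)$ under the norm $p_m$, where
$$p_0(x)=\sup_t\|x^t\|_2,\qquad p_m(x)=\frac1m\sup_{|t|=m-1}\|x^t\|_1\quad(m\geq1).$$
Again $U_0$ is Hilbert generated. If $m\geq1$ and $|s|=m$, then $p_m(x\ind_{[s]})\leq\|x\|_\infty$. Hence, for any positive numbers $c_s$ with $\sum_{|s|=m}c_s<\infty$, the map $x\mapsto\sum_{|s|=m}c_sx\ind_{[s]}$ extends to an operator $\ell_2(\Gamma)\To U_m$ with dense range. So all the $U_m$ are Hilbert generated, and the same is true of their $c_0$-sum. For $x\in c_{00}(\Gamma)$ we have $\|x\|_U=\sup_{m\geq0}p_m(x)$ and $p_m(x)\leq\|x\|_1/m$ for $m\geq1$. Therefore $x\mapsto(x,x,\ldots)$ extends to an isometric embedding of $U$ into that sum.

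We prove (3). If $A$ is a fan at $t$, then $\sum_{\gamma\in A}|x(\gamma)|\leq\|x^t\|_1$, so $\ind_A$ defines an element of $B_{W^\ast}$. In this way $\mathcal{A}$ embeds into $(B_{W^\ast},w^\ast)$. By Theorem~\ref{Farmaki} and Lemma~\ref{fans}, $\mathcal{A}$ is not Eberlein compact. Thus $W$ is not a subspace of a WCG space.

Let $a,b\in c_{00}(\N)$ be nonnegative, and let $F$ be a set of $m^2$ indices at which $b$ takes its largest values. For $k\notin F$ we have $b(k)\leq\frac1m\|b\ind_F\|_2$. Hence
$$\sum_ka(k)b(k)\leq\|a\|_2\|b\ind_F\|_2+\frac1m\|a\|_1\|b\ind_F\|_2\leq2N^U_m(a)N^V_m(b).$$
The pointwise product satisfies $(xy)^t\leq x^ty^t$, so $\|xy\|_W\leq2\|x\|_U\|y\|_V$. Also $\|y\|_V\leq\|y\|_U$. We obtain operators with dense range
\begin{equation}\label{dense}
U\pten U\To U\pten V\To W,
\end{equation}
and therefore neither tensor product is a subspace of a WCG space.

For the last space it is enough to consider $H=\ell_2(\omega_1)$, which is a quotient of any nonseparable Hilbert space. Let $\mathcal{M}$ be the family of graphs of injective maps from a fan into $\omega_1$. It is a compact subset of $\{0,1\}^{\Gamma\times\omega_1}$ made of countable sets. For $M\in\mathcal{M}$, the bilinear form
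$$(x,h)\mapsto\sum_{(\gamma,\alpha)\in M}x(\gamma)h(\alpha)$$
has norm at most $1$ on $U\times H$ by the Cauchy--Schwarz inequality. So $\mathcal{M}$ embeds into the dual ball of $U\pten H$. Suppose that $\Gamma\times\omega_1=\bigcup_nI_n$. By Lemma~\ref{fans}, for each $\alpha<\omega_1$ there are $n$ and $t$ such that $\{\gamma:(\gamma,\alpha)\in I_n\}$ contains an infinite fan at $t$. The same pair $(n,t)$ serves for infinitely many distinct ordinals $\alpha_1,\alpha_2,\ldots$ We can then choose points $\gamma_1,\gamma_2,\ldots$ in different sets $[tk]$ with $(\gamma_j,\alpha_j)\in I_n$. Thus $I_n$ contains an infinite member of $\mathcal{M}$, and by Theorem~\ref{Farmaki}, $\mathcal{M}$ is not Eberlein compact.\qed

\section{Tensor squares of superreflexive spaces}\label{squares}

In this section we prove Theorem~\ref{realization}. Now $\Gamma$ is an arbitrary set. After renorming, we assume that the basis $(e_\gamma)_{\gamma\in\Gamma}$ of $E$ is normalized and $1$-unconditional. We view the elements of $E$ as functions on $\Gamma$, so that $\|z\|_\infty\leq\|z\|_E\leq\|z\|_1$. Let
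$$G=\{e_\gamma:\gamma\in\Gamma\}\cup\{0\},$$
endowed with the weak topology of $E$. The coordinate functionals show that $G$ is weakly closed and that each $e_\gamma$ is isolated in $G$. We need the following known facts:
\begin{itemize}
\item[(F1)] A Banach space with a linearly dense subset which is $\mathcal{K}$-analytic (countably determined) in the weak topology is weakly $\mathcal{K}$-analytic (weakly countably determined)~\cite{WKA}.
\item[(F2)] If $E$ is WCG, then $G$ is $\sigma$-compact. This is due to Johnson, see~\cite[Proposition 1.3]{Rosenthal}.
\item[(F3)] If $E$ is WLD, then every element of $E^\ast$ vanishes on all but countably many $e_\gamma$~\cite[chapter 5]{HMVZ}.
\item[(F4)] A Banach lattice which satisfies an upper $p$-estimate and a lower $q$-estimate for disjoint vectors, where $1<p\leq q<\infty$, is superreflexive~\cite[section 1.f]{LT}.
\end{itemize}

Let $X$ be the completion of $c_{00}(\Gamma)$ under
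$$\|x\|=\sup\Big(\sum_i\|x^2\ind_{F_i}\|_E^2\Big)^{1/4},$$
where the supremum is taken over all finite families of pairwise disjoint sets $F_i\subset\Gamma$. Each function $x\mapsto\|x^2\ind_F\|_E^{1/2}$ is a supremum of weighted $\ell_2$-seminorms, one for each positive element of $B_{E^\ast}$, so this is a lattice norm. From $\|x^2\ind_{F_i}\|_E^2\leq\|x^2\|_E\|x^2\ind_{F_i}\|_1$ we get
\begin{equation}\label{interp}
\|x^2\|_E^2\leq\|x\|^4\leq\|x^2\|_E\,\|x\|_2^2\leq\|x\|_2^4.
\end{equation}
In particular, $X$ is Hilbert generated. If $x_1,\ldots,x_r$ have disjoint supports, then
\begin{equation}\label{estimates}
\Big(\sum_j\|x_j\|^4\Big)^{1/4}\leq\Big\|\sum_jx_j\Big\|\leq\Big(\sum_j\|x_j\|^2\Big)^{1/2}.
\end{equation}
The first inequality is obtained by joining families contained in the respective supports. The second follows from $(\sum x_j)^2=\sum x_j^2$ and the triangle inequalities of $E$ and $\ell_2$. By (F4), $X$ is superreflexive.

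The next lemma says that an operator from $X$ into a Hilbert space can be large only on a set of basis vectors which spans a copy of $\ell_1$ in $E$.

\begin{lem}\label{rows}
Let $T:X\To\ell_2(\Gamma)$ be an operator with $\|T\|\leq1$, let $\varepsilon>0$, and let $D=\{\gamma:\|Te_\gamma\|_2\geq\varepsilon\}$. Then
$$\varphi_{T,\varepsilon}(z)=\varepsilon^4\sum_{\gamma\in D}z(\gamma)$$
defines an element of $B_{E^\ast}$.
\end{lem}

PROOF: Let $x\in c_{00}(\Gamma)$ be supported in $D$. Averaging over all choices of signs $\theta_\gamma$ and using the parallelogram law,
$$\varepsilon^2\|x\|_2^2\leq\sum_\gamma x(\gamma)^2\|Te_\gamma\|_2^2=\operatorname{Ave}_\theta\Big\|T\sum_\gamma\theta_\gamma x(\gamma)e_\gamma\Big\|_2^2\leq\|x\|^2.$$
We square this and apply \eqref{interp} to obtain $\varepsilon^4\|x\|_2^2\leq\|x^2\|_E$. Given $z\in c_{00}(\Gamma)$, the choice $x=|z|^{1/2}\ind_D$ yields $\varepsilon^4\sum_{\gamma\in D}|z(\gamma)|\leq\|z\|_E$.\qed

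\begin{lem}\label{compact}
If $E$ does not contain $\ell_1$, then every operator $T:X\To X^\ast$ is compact.
\end{lem}

PROOF: Suppose that $T$ is not compact. Since $X$ is reflexive, there are sequences $(x_n)$ and $(y_n)$ in $B_X$, the first weakly null and the second weakly convergent to some $y$, with $\inf_n\langle Tx_n,y_n\rangle>0$. As $\langle Tx_n,y\rangle\to0$, we may replace $y_n$ by $\frac12(y_n-y)$. After passing to subsequences and perturbing, we may thus assume that each of the two sequences consists of vectors of $B_X$ with finite and pairwise disjoint supports, and that $\langle Tx_n,y_n\rangle\geq\varepsilon>0$.

Let $(a_n)$ be finitely supported with $\sum a_n^2=1$. By \eqref{estimates}, $\|\sum a_ny_n\|\leq1$, and so
\begin{equation}\label{lower}
\varepsilon\leq\operatorname{Ave}_\theta\Big\langle T\sum_n\theta_na_nx_n,\sum_n\theta_na_ny_n\Big\rangle\leq\|T\|\,\Big\|\sum_na_nx_n\Big\|.
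\end{equation}
In other words, every convex combination $z$ of the vectors $x_n^2$ satisfies $\|z^{1/2}\|\geq\varepsilon/\|T\|$. It also satisfies $\|z^{1/2}\|\leq1$, by \eqref{estimates}.

The sequence $(x_n^2)$ is bounded and disjointly supported in $E$. It is weakly null, since otherwise a subsequence would be equivalent to the basis of $\ell_1$. By Mazur's theorem we can choose recursively convex combinations $z_1,z_2,\ldots$ of its terms with
$$\|z_j\|_1\|z_l\|_E\leq2^{-j-l}\qquad(j<l).$$
Given finitely many disjoint sets $F_i$, consider the vectors $c_j=(\|z_j\ind_{F_i}\|_E)_i$. We have $\|c_j\|_2\leq\|z_j^{1/2}\|^2\leq1$, $\|c_j\|_1\leq\|z_j\|_1$ and $\|c_j\|_\infty\leq\|z_j\|_E$. Hence $\langle c_j,c_l\rangle\leq2^{-j-l}$ for $j\neq l$, and $\|c_1+\cdots+c_r\|_2^2\leq r+1$. For $z=\frac1r(z_1+\cdots+z_r)$ this gives $\|z^{1/2}\|^4\leq(r+1)/r^2$, which contradicts \eqref{lower} when $r$ is large.\qed\\

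PROOF OF THEOREM~\ref{realization}: The last assertion follows from Lemma~\ref{compact}, because the projective tensor product of reflexive spaces $X$ and $Y$ is reflexive when all operators $X\To Y^\ast$ are compact~\cite[Theorem 4.19]{Ryan}.

If $x,y\in c_{00}(\Gamma)$ lie in $B_X$, then $\|xy\|_E\leq\frac12(\|x^2\|_E+\|y^2\|_E)\leq1$ by \eqref{interp}. The formal identity and the pointwise product therefore give operators with dense range
$$Z:=X\pten\ell_2(\Gamma)\To X\pten X\To E.$$
So it is enough to show that $Z$ belongs to each of the classes to which $E$ belongs. We identify $B_{Z^\ast}$ with the set of operators $T:X\To\ell_2(\Gamma)$ of norm at most $1$.

We begin with (b), (d) and (e). Let $L=\{e_\gamma:\gamma\in\Gamma\}\cup\{0\}$ with the weak topology of $\ell_2(\Gamma)$, which makes it compact. Consider
$$\Phi:G\times L\To(Z,w),\qquad\Phi(g,h)=g\otimes h.$$
This map is continuous at each point $(e_\gamma,h)$, because $e_\gamma$ is isolated in $G$ and $h\mapsto e_\gamma\otimes h$ is a bounded linear map. It is also continuous at each point $(0,h)$. Indeed, given $T\in B_{Z^\ast}$ and $\varepsilon>0$, the set of $g\in G$ with $\varphi_{T,\varepsilon}(g)<\varepsilon^4$ is a neighborhood of $0$ by Lemma~\ref{rows}, and for such $g$ we have $|\langle Tg,h'\rangle|<\varepsilon$ for all $h'\in L$.

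If $E$ is in class (b), (d) or (e), then $G$ is respectively $\sigma$-compact (by (F2)), $\mathcal{K}$-analytic or countably determined. These properties are preserved by products with a compact space and by continuous images. The range of $\Phi$ is linearly dense in $Z$, so $Z$ is in the same class as $E$. For (d) and (e) this is (F1). For (b), it suffices to shrink the countably many weakly compact pieces so that their radii tend to $0$.

Now suppose that $E$ is in class (a), (c) or (f). In all three cases $E$ is WLD. The map $T\mapsto(\langle Te_\gamma,e_\beta\rangle)_{\gamma,\beta}$ embeds $(B_{Z^\ast},w^\ast)$ into $[-1,1]^{\Gamma\times\Gamma}$. Put
$$P(T,\varepsilon)=\{(\gamma,\beta):|\langle Te_\gamma,e_\beta\rangle|>\varepsilon\}.$$
For each $\gamma$ there are at most $\varepsilon^{-2}$ pairs $(\gamma,\beta)$ in this set, and there are none unless $\varphi_{T,\varepsilon}(e_\gamma)=\varepsilon^4$. By (F3), $P(T,\varepsilon)$ is countable, and hence $Z$ is WLD.

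If $E$ is in class (c), apply Theorem~\ref{Farmaki} to $B_{E^\ast}\subset[-1,1]^\Gamma$ with the constant $\varepsilon^4/2$, and let $\Gamma=\bigcup_n\Gamma_n$ be the resulting decomposition. Then $P(T,\varepsilon)\cap(\Gamma_n\times\Gamma)$ is finite for all $T$ and $n$. If $E$ is in class (a), we get in the same way a bound for its cardinality which does not depend on $T$. By Theorem~\ref{Farmaki} again, $B_{Z^\ast}$ is Eberlein compact in the first case and uniform Eberlein compact in the second.\qed

\section{Examples and their density characters}\label{examples}

In this section we supply the spaces $E$ needed for Corollary~\ref{separation}. Let $\mathcal{F}$ be an \emph{adequate family} on a set $\Gamma$, that is, a family which contains the singletons, is closed under taking subsets, and is compact in $\{0,1\}^\Gamma$. We denote by $E_\mathcal{F}$ the completion of $c_{00}(\Gamma)$ under the norm
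$$\|z\|=\sup_{A\in\mathcal{F}}\sum_{\gamma\in A}|z(\gamma)|.$$
This space has an unconditional basis, its dual ball contains a weak$^\ast$ homeomorphic copy of $\mathcal{F}$, and it is isomorphic to the closed span of the coordinate functions in $C(\mathcal{F})$.

The next lemma concerns the family of chains in Sierpi\'nski's order, as in the work of Alster and Pol~\cite{AP}. We give a proof of the form that we need.

\begin{lem}\label{Sierpinski}
There is a WLD space with an unconditional basis of cardinality $\omega_1$ which is not weakly countably determined.
\end{lem}

PROOF: Take $\Gamma\subset\mathbb{R}$ with a well order $\prec$ of type $\omega_1$. Let $\mathcal{F}$ consist of the sets on which $\prec$ agrees with the usual order, and let $E=E_\mathcal{F}$. Recall that all but countably many points of a set of reals are condensation points of it from both sides.

In particular, every uncountable subset of $\Gamma$ contains a sequence which decreases in $\mathbb{R}$ and increases for $\prec$. The corresponding unit vectors are equivalent to the basis of $c_0$, so they are weakly null. It follows that $\{\gamma:|\varphi(e_\gamma)|>\varepsilon\}$ is countable for all $\varphi\in E^\ast$ and $\varepsilon>0$. Thus $E$ is WLD.

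Suppose that $E$ is weakly countably determined. Then the set $G$ of section~\ref{squares} is the image of some $\Sigma\subset\N^\N$ under an upper semicontinuous compact valued map $\psi$. For a finite sequence $s$, let $\Gamma_s$ be the set of those $\gamma$ such that $e_\gamma\in\psi(\tau)$ for some $\tau\in\Sigma$ extending $s$. Choose $\gamma\in\Gamma$ which is a condensation point from the left of every $\Gamma_s$ containing it, and choose $\sigma\in\Sigma$ with $e_\gamma\in\psi(\sigma)$. We can pick recursively points $\gamma_n\in\Gamma_{\sigma|n}$, with $\gamma_n<\gamma$, which increase strictly in both orders.

The set $A=\{\gamma_n:n\in\N\}$ belongs to $\mathcal{F}$, and the functional $\ind_A$ shows that $\{e_{\gamma_n}:n\in\N\}$ is closed and discrete in $G$. Hence the compact set $\psi(\sigma)$ misses the closed set $\{e_{\gamma_n}:n\geq n_0\}$ for some $n_0$. By upper semicontinuity, there is $n\geq n_0$ such that $\psi(\tau)$ misses this set for all $\tau\in\Sigma$ extending $\sigma|n$. This contradicts $\gamma_n\in\Gamma_{\sigma|n}$.\qed\\

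PROOF OF COROLLARY~\ref{separation}: In each case we apply Theorem~\ref{realization}. In the first three, $\Gamma$, $U$, $V$ and $W$ are as in section~\ref{DP}.

(1) We use a variant of the example of Benyamini and Starbird~\cite{BS}. Let $\mathcal{F}$ consist of the sets which, for some $t$, are fans at $t$ with at most $|t|+1$ points. Two points of a fan determine $t$, so $\mathcal{F}$ is an adequate family of finite sets. It is therefore a scattered compact space, and $E=E_\mathcal{F}$ does not contain $\ell_1$.

Suppose that $\mathcal{F}$ is uniform Eberlein compact. By Theorem~\ref{Farmaki}, $\Gamma=\bigcup_n\Gamma_n$ with $|A\cap\Gamma_n|\leq k_n<\infty$ for all $A\in\mathcal{F}$. Apply Lemma~\ref{fans} to the countably many sets $\Gamma_n\cap[s]$ with $|s|=k_n$. We find that some $\Gamma_n$ contains an infinite fan at a sequence $t$ with $|t|\geq k_n$. Any $k_n+1$ points of this fan form a member of $\mathcal{F}$, a contradiction. So $E$ is not a subspace of a Hilbert generated space.

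(2) Take $E=U$. It is a subspace of a WCG space. If it were WCG, then so would be $U\pten V$ by Theorem~\ref{classical}, contrary to Theorem~\ref{main}.

(3) Take $E=W$. We saw that it is not a subspace of a WCG space. It is weakly $\mathcal{K}$-analytic by Theorem~\ref{classical} and \eqref{dense}.

(4) Talagrand~\cite{WCD} constructed an adequate family $\mathcal{F}$ such that $C(\mathcal{F})$ is weakly countably determined but not weakly $\mathcal{K}$-analytic. Take $E=E_\mathcal{F}$. It embeds into $C(\mathcal{F})$, and its dual ball, which contains $\mathcal{F}$, is not Talagrand compact.

(5) Take the space of Lemma~\ref{Sierpinski}.

The spaces $X$ obtained in (2) and (3) have density character $\mathfrak{b}$. No smaller value is possible, since $X\pten X$ would then be weakly $\mathcal{K}$-analytic of density character less than $\mathfrak{b}$, and hence WCG by~\cite{Aviles}. The space in (5) has density character $\omega_1$, and a separable $X$ has a separable tensor square.\qed

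\end{document}
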